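# Unit-fidelity preparation of a dark soliton in a superfluid Fermi mixture by repeated phase imprinting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imprinting a phase on one species of a BCS superfluid is known to reproduce the symmetry of a dark soliton. We show that it does not reproduce the state: a conserved quantity bounds the fidelity at all later times. Trains of pulses that act equally on both species have no such limit. For the self-consistent Bogoliubov-de Gennes equations on a grid, we prove that switching a single knife-edge beam on and off turns the ground state exactly into the stationary soliton, for any attraction, intensity and edge width. In the axial continuum, edge and lens pulses bring the fidelity arbitrarily close to one, and in one dimension they do so in arbitrarily short time.

---

A dark soliton in a Bose-Einstein condensate is usually made by illuminating half of the cloud until it gains a phase π [1]. In a paired Fermi gas, the soliton is a solution of the Bogoliubov-de Gennes (BdG) equations whose pairing function changes sign across a plane [2,3]. Phase imprinting has been applied to such gases. Experiments [4] and simulations [5] show planar defects that decay into vortices.

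Sacha and Delande [6] observed that a sign change of the pairing function does not suffice, because the Bogoliubov modes of the soliton also have definite parities. A pulse applied to both species misses these parities, while a sharp π step applied to one species gives them. This remains the reference prescription [7]. It guarantees only a symmetry, it needs species-selective light, and in the BCS regime it deteriorates when the edge is smooth [6].

Here we ask for the soliton itself, with all its modes. We first bound the fidelity of the one-species method. We then prove that species-blind pulse trains reach the soliton, and in fact any paired singlet state with the same number of atoms. Global controllability is known for linear lattice systems [8], for certain linear Schrödinger equations [9] and for the nonlinear Schrödinger equation on a circle [10]. The BdG equations have been the subject of numerical optimal control [11], but we know of no controllability theorem for them. Their new difficulty is that infinitely many, or very many, modes share the same controls. Moreover, the occupation numbers must change, which an external potential cannot achieve without the help of the interaction.

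We adopt the geometry of Ref. [6]: a balanced mixture at zero temperature, a harmonic trap along $z$, and periodic transverse boundary conditions, with $\hbar=m=\omega=1$. The transverse momenta below a cut-off form $S$ shells with distinct kinetic energies $\varepsilon_s$ and degeneracies $w_s$. The case $S=1$ is a one-dimensional gas. The state of each shell is a projector,

$$
\Gamma_s=1-\sum_{E_n>0}\begin{bmatrix}u_n\\ v_n\end{bmatrix}\begin{bmatrix}u_n\\ v_n\end{bmatrix}^\dagger
=\begin{bmatrix}\gamma_{1s}&\alpha_s\\ \alpha_s^\dagger&1-\gamma_{2s}^{\top}\end{bmatrix}.
\tag{1}
$$

It evolves according to

$$
i\dot\Gamma_s=[\mathcal L_s,\Gamma_s],\qquad
\mathcal L_s=\begin{bmatrix}h_1+\varepsilon_s&\Delta\\ \Delta^*&-h_2-\varepsilon_s\end{bmatrix},
\tag{2}
$$

where $h_i=p^2/2+V_i(z,t)-\mu$ and

$$
\Delta(z)=-gA(z,z),\qquad A=\sum_s w_s\alpha_s .
$$

Volume factors are absorbed in the constant $g>0$.

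Exchanging the species maps $\Gamma$ to $\tilde\Gamma=1-\tau_2\Gamma^*\tau_2$, where $\tau_2$ is a Pauli matrix and the star denotes complex conjugation. We call a state a *singlet* if $\tilde\Gamma_s=\Gamma_s$, that is, if $\gamma_{1s}=\gamma_{2s}\equiv\gamma_s$ and $\alpha_s^\top=\alpha_s$. We call it *paired* if some $\alpha_s\neq0$. Its mean atom number is $N=2\sum_s w_s\operatorname{tr}\gamma_s$. States related by a global phase, $\alpha_s\to e^{i\chi}\alpha_s$, are physically the same.

For $V_1=V_2$ we have $\tau_2\mathcal L_s^*\tau_2=-\mathcal L_s$. The superfluid ground state and the stationary soliton are therefore both paired singlets. We assume here, as is implicit in the sum over $E_n>0$, that no $E_n$ vanishes exactly. Nothing else about the soliton will be used. Since potentials conserve $N$, we compare a ground state and a soliton with the same $N$.

We measure distances by $d^2=\sum_s w_s\|\Gamma_s-\Gamma'_s\|^2$, with the Hilbert-Schmidt norm. In terms of the principal angles $\vartheta_j$ between the projectors, $d^2=2\sum_j\sin^2\vartheta_j$. The squared overlap of the two many-body BCS states is $F=\prod_j\cos^2\vartheta_j$. Hence

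$$
1-d^2/2\le F\le e^{-d^2/2}.
\tag{3}
$$

***A single imprint on one species.*** Imprint phases $\phi_1(z)$ and $\phi_2(z)$ on the ground state $\Gamma^0$, and put $\varphi=\phi_1-\phi_2$. Afterwards, let the two species feel equal potentials with arbitrary time dependence.

The imprint gives $\Gamma=U\Gamma^0U^\dagger$ with $U=\operatorname{diag}(e^{-i\phi_1},e^{i\phi_2})$, and therefore $\tilde\Gamma=Ue^{i\varphi}\Gamma^0e^{-i\varphi}U^\dagger$. From then on, $\Gamma_s$ and $\tilde\Gamma_s$ obey Eq. (2) with the same $\mathcal L_s$, so their distance is conserved. Its square is $8B$, where

$$
B=\sum_s w_s\iint dz\,dz'\,\sin^2\frac{\varphi(z)-\varphi(z')}{2}\left(|\gamma^0_s(z,z')|^2+|\alpha^0_s(z,z')|^2\right).
\tag{4}
$$

The soliton is a singlet, so it is equidistant from $\Gamma$ and $\tilde\Gamma$. By the triangle inequality its squared distance from $\Gamma$ is at least $2B$. Equation (3) then gives

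$$
F(t)\le e^{-B}\qquad\text{at all later times.}
\tag{5}
$$

For the prescription of Ref. [6], $\varphi=\pi\theta(z)$ and $B=\sum_s w_s\|\theta\,\Gamma^0_s(1-\theta)\|^2$. This is the ground-state variance of the population difference of the two species in the half-space $z>0$. It is positive unless the two halves are uncorrelated, and every transverse mode adds to it. Neither waiting nor any later species-blind manipulation removes this error.

***Repeated imprinting on both species.*** The obstruction disappears when $\phi_1=\phi_2$. We will prove that, for sequences of pulses, there is no other. Let $W(z)$ be the beam profile.

In the first setting, $z$ is restricted to an even number $L\ge4$ of equidistant points, placed symmetrically about the origin. We use the three-point Laplacian with hard walls and keep all grid modes. We exclude exact half filling, $N=L\sum_sw_s$, which is far from the regime where a grid describes a gas.

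**Theorem 1.** *Suppose that the modulus of the increment of $W$ between neighboring points is largest on the central bond and only there. Fix any $g>0$ and any intensity $I_0\ne0$. Then any pure paired singlet is carried exactly to any other with the same $N$, up to a global phase, by switching the common potential $I_0W(z)$ on and off finitely many times.*

The condition holds for $\theta(z)$, and for a tanh or error-function edge of any width.

In the second setting $z$ is continuous, with no axial cut-off. The axial trap is switched off during the sequence. Free flights, with the interaction on, alternate with instantaneous imprints $e^{-i[aW(z)+bz^2]}$ on both species, where $a,b\in\mathbb R$. The quadratic term is a pulsed lens.

**Theorem 2.** *Let $W(-\infty)=0$, $W(+\infty)=1$ and $W'(0)\neq0$. Fix $g>0$, $S$, and two pure paired singlets with the same finite $N$. For every $\eta>0$, a finite sequence carries the first state to within $d<\eta$ of the second, up to a global phase. If $S=1$, the total duration can also be made smaller than $\eta$.*

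Taking the soliton as the target gives $F=1$ in the first case and $F>1-\eta^2/2$ in the second. Both proofs rest on the following finite-dimensional result.

***Steering a finite number of modes.*** Consider $L\geq3$ axial orbitals. Singlet Bogoliubov transformations form the compact symplectic group $Sp(L)$. Let $M$ be a product of $Sp(L)$ orbits of singlet matrices $\Gamma_s$, one for each shell. Pure singlets form one such product, but we will also need mixed states. The manifold $M$ is compact, connected and symplectic. A function $G$ with variation $\delta G=\sum_s w_s\operatorname{tr}(\mathcal L_s\,\delta\Gamma_s)$ generates $i\dot\Gamma_s=[\mathcal L_s,\Gamma_s]$.

For a Hermitian matrix $Y$, define

$$
\langle Y\rangle=2\sum_s w_s\operatorname{tr}Y\gamma_s,\qquad \hat YD=YD+DY^\top .
$$

The operator $\hat Y$ acts on complex symmetric matrices $D$, which carry the scalar product $(D,D')=\operatorname{tr}D^\dagger D'$. Let $Q$ be any Hermitian operator on that space, and let $E_\perp=2\sum_s w_s\varepsilon_s\operatorname{tr}\gamma_s$. The function $\langle H\rangle+\kappa E_\perp+(A,QA)$ generates

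$$
\begin{aligned}
i\dot\gamma_s&=[H,\gamma_s]+D\alpha_s^\dagger-\alpha_sD^\dagger,\\
i\dot\alpha_s&=(\hat H+2\kappa\varepsilon_s)\alpha_s-(\hat\gamma_s-1)D,\qquad D=QA .
\end{aligned}
\tag{6}
$$

Equation (2) is the case $H=h$, $\kappa=1$, $D=\Delta$. The function $N=\langle1\rangle$ generates the global phase.

**Lemma.** *Let $G_1,\dots,G_r$ be polynomials invariant under the global phase. Suppose that the Lie algebra $\mathfrak g$ they generate under Poisson brackets contains every $\langle H\rangle$, and also $E_\perp+(A,Q_0A)$ for some $Q_0$ not of the form $\hat Y$. Let $\Sigma\subset M$ be the set of paired states with a given $N\ne L\sum_sw_s$. Then any point of $\Sigma$ is carried to any other by finitely many forward flows of the $G_i$.*

*(i) Algebraic preliminaries.* A nonzero $\hat Y$ has rank at least $L\geq3$. Indeed, its eigenvalues are $y_i+y_j$ with $i\le j$, where the $y_i$ are those of $Y$. If $y_1\ne0$, then $2y_1\neq0$, and for each $j>1$ at least one of $y_1+y_j$ and $2y_j$ is nonzero.

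Under $U(L)$, the Hermitian operators $Q$ split into three inequivalent irreducible representations. The trivial and adjoint ones make up the operators $\hat Y$. Their orthogonal complement $\mathcal Q$ has highest weight $(2,0,\dots,0,-2)$.

Brackets with $\langle H\rangle$ do not raise the degree of a polynomial, so $\mathfrak g$ is invariant under the corresponding rotations. Since $Q_0$ has a component in $\mathcal Q$, it follows that $\mathfrak g$ contains $(A,QA)$ for every $Q\in\mathcal Q$.

Now let $A\ne0$, and suppose $\operatorname{Re}(D',QA)=0$ for all $Q\in\mathcal Q$. Then the operator $|A)(D'|+|D')(A|$ is orthogonal to $\mathcal Q$, so it equals some $\hat Y$. Its rank is at most two, so it vanishes. Thus

$$
\operatorname{Re}(D',QA)=0\ \ \text{for all }Q\in\mathcal Q\quad\Longrightarrow\quad D'\in i\mathbb RA .
\tag{7}
$$

In particular, the matrices $QA$ fill a real subspace of codimension at most one. Over $\mathbb C$ they span all symmetric matrices.

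*(ii) Rank of $\mathfrak g$.* Call a tangent vector $\delta\Gamma$ *invisible* if $\delta G=0$ for all $G\in\mathfrak g$. An invisible vector stays invisible when transported by the flow of any element of $\mathfrak g$. This is because $\delta G(t)$ is analytic in $t$, and all its derivatives at $t=0$ are variations of elements of $\mathfrak g$. We show that at a paired state the only invisible vectors are global phase rotations.

Assume first that $A\neq0$. Equation (7) gives $\delta A=i\chi A$ with real $\chi$. Define

$$
A_m=\sum_s w_s\varepsilon_s^m\alpha_s,\qquad
a_m=\sum_s w_s\varepsilon_s^m(\delta\alpha_s-i\chi\alpha_s),\qquad
c_m=\sum_s w_s\varepsilon_s^m\delta\gamma_s .
$$

Then $a_0=0$. Also $c_0=0$, because all $\delta\langle H\rangle$ vanish.

Transport the vector by Eq. (6) with $H=0$, using either $\kappa=1$, $Q=Q_0$, or $\kappa=0$, $Q\in\mathcal Q$. Along either flow $\delta D=i\chi(t)D$, and linearizing Eq. (6) gives

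$$
i\dot a_m=2\kappa\,a_{m+1}-\hat c_mD+\dot\chi A_m .
\tag{8}
$$

For $m=0$ this reads $2\kappa a_1=-\dot\chi A$. The flow with $\kappa=1$ shows that $a_1=\beta A$ with real $\beta$, for every invisible vector. Hence $\dot\chi=-2\kappa\beta$.

Next take $m=1$ and $\kappa=0$. Here $i\dot A=-\hat RD$, with $R=\sum_s w_s(\gamma_s-\tfrac12)$. Equation (8) becomes

$$
(\hat c_1-\beta\hat R)\,QA=-i\dot\beta A\qquad\text{for every }Q\in\mathcal Q .
$$

The operator $\hat c_1-\beta\hat R$ therefore has rank at most one, and step (i) forces $c_1=\beta R$.

Since $\delta A=i\chi A$, the variation of $(A,Q_0A)$ vanishes. Invisibility then requires

$$
0=\delta E_\perp=2\operatorname{tr}c_1=\beta\Big(N-L\sum_sw_s\Big).
$$

Thus $\beta=0$, and $\dot\chi=0$ along all these flows.

We now proceed by induction. Suppose that $a_m=c_m=0$ for every invisible vector at every point of $\Sigma$ with $A\neq0$. Equation (8) with $\kappa=1$ gives $a_{m+1}=0$. Equation (8) at order $m+1$ with $\kappa=0$ gives $\hat c_{m+1}QA=0$ for all $Q\in\mathcal Q$, and so $c_{m+1}=0$. All moments therefore vanish. As the $\varepsilon_s$ are distinct, $\delta\gamma_s=0$ and $\delta\alpha_s=i\chi\alpha_s$ in every shell.

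If the state is paired but $A=0$, follow the flow with $\kappa=1$. Were $A$ to stay zero, we would have $D=0$ and $\sum_s w_se^{-2i\varepsilon_st}\alpha_s=0$ for all $t$. This would force every $\alpha_s=0$. So the flow reaches a point with $A\ne0$, and the conclusion transports back.

The invisible vectors are the symplectic complement of the span of the vector fields of $\mathfrak g$. These fields therefore span $\ker dN$, the entire tangent space of $\Sigma$.

*(iii) From rank to reachability.* We use two standard theorems.

- Level sets of the Hamiltonian of a circle action on a compact connected symplectic manifold are connected [12].
- Consider complete smooth vector fields on a connected manifold, each with a dense set of recurrent points. If they and their brackets span every tangent space, then their forward flows connect any two points [13].

The set $\Sigma$ is a level set of $N$ with the unpaired states removed, and these are the fixed points of the phase rotation. Near a fixed point, equivariant Darboux coordinates give $N=N_0+|y_+|^2-|y_-|^2$, up to positive weights. Here $y_\pm$ are complex vectors transverse to the fixed set.

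Both $y_+$ and $y_-$ must be present. Otherwise that component of the fixed set would be open and closed in the connected level set, and $\Sigma$ would be empty. The punctured cone $|y_+|=|y_-|\ne0$ is connected, so removing the fixed points leaves $\Sigma$ connected.

The transverse real dimension is at least four, so $\delta(|y_+|^2-|y_-|^2)$ is locally integrable. The invariant Liouville measure on $\Sigma$ is therefore finite. By Poincaré's theorem, each flow has a dense set of recurrent points. The second theorem above completes the proof of the lemma.

***Exact preparation on a grid.*** The energy is

$$
E=\langle h\rangle+E_\perp-g\sum_j|A_{jj}|^2 .
$$

The available flows are those of $E$ and $E+I_0\langle W\rangle$. We add the flow of $N$, which commutes with both and changes only the global phase. Let $\mathfrak h$ be the set of Hermitian $Y$ with $\langle Y\rangle\in\mathfrak g$. It is a Lie algebra containing $1$ and $W$. We show that it contains all Hermitian matrices.

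Write $e_j=|j\rangle\langle j|$ and $K_{ij}=|i\rangle\langle j|+|j\rangle\langle i|$, and let $K$ be the sum of $K_{ij}$ over all bonds. A diagonal $Y$ generates local phases, which affect only the hopping term of $E$. So if $Y\in\mathfrak h$ is diagonal, then $i[Y,K]\in\mathfrak h$. Further commutators with $Y$ give $\sum_{\rm bonds}(Y_{ii}-Y_{jj})^{2m}K_{ij}$ for all $m\ge1$. Taking linear combinations yields the first of two rules. The second follows by direct calculation.

- (a) For diagonal $Y\in\mathfrak h$ and $c>0$, the sum of $K_{ij}$ over the bonds with $|Y_{ii}-Y_{jj}|=c$ lies in $\mathfrak h$.
- (b) For diagonal $Y$, $[K_{ij},[K_{ij},Y]]=2(Y_{ii}-Y_{jj})(e_i-e_j)$. The identity is additive over disjoint bonds.

Label the points $\pm1,\dots,\pm L/2$, and set $Z_j=e_j-e_{-j}$ and $K_j=K_{j,j+1}+K_{-j,-j-1}$. Rule (a) applied to $W$ isolates the central bond $K_{-1,1}$, and rule (b) then gives $Z_1$. Rule (a) applied to $Z_1$ gives $K_1$, and applied to $Z_j$ with $1<j<L/2$ it gives $K_{j-1}+K_j$. Rule (b) gives $[K_j,[K_j,Z_j]]=2(Z_j-Z_{j+1})$. By induction, all $Z_j$ and $K_j$ lie in $\mathfrak h$, and so does $K$.

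We may therefore subtract the hopping term from $E$ and remain in $\mathfrak g$. The rotation $e^{i\pi K_1/2}$ exchanges the points $1\leftrightarrow2$ and $-1\leftrightarrow-2$, up to phases. It leaves $E_\perp$ and the interaction unchanged, but it changes the trap energy by

$$
\pm\tfrac12(z_2^2-z_1^2)\,\langle e_1-e_2+e_{-1}-e_{-2}\rangle .
$$

Combining this with $Z_1-Z_2$ gives $e_1-e_2\in\mathfrak h$, and rule (a) gives $K_{12}$.

We now have two adjacent single bonds. Rule (a) applied to $e_i-e_j$ gives the sum of the bonds adjacent to $(i,j)$. When one of them is known, so is the other, and rule (b) supplies the next difference. Moving outwards, we obtain every $K_{ij}$ and every $e_i-e_j$ on the chain. Together with $1$, these generate all Hermitian matrices.

Thus $\mathfrak g$ contains $E-\langle h\rangle=E_\perp+(A,Q_0A)$, where $Q_0$ is $-g$ times the projector on diagonal matrices. If $Q_0$ were some $\hat Y$, the relations $\hat Ye_j=-ge_j$ would give $Y=-g/2$, and so $Q_0=-g$, which is false. The lemma applies and proves Theorem 1.

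The planar geometry is not essential. Take a fully three-dimensional grid with any trap, treated as a single shell. If the increments of $W$ on the bonds are nonzero and distinct in modulus, rules (a) and (b) isolate each bond at once. Theorem 1 thus holds there for almost every fixed mask. The target may then also be a vortex line or a vortex ring.

***Preparation in the continuum.*** Regard a singlet as a vector $X=(\gamma_s,\alpha_s)$ with norm

$$
\|X\|^2=2\sum_sw_s\left(\|\gamma_s\|^2+\|\alpha_s\|^2\right).
$$

Then $d=\|X-X'\|$. For pure states $\gamma_s^2+\alpha_s\alpha_s^\dagger=\gamma_s$, so $\|X\|^2=N$. We disregard global phases, which commute with all operations below.

*(i) Effect of the interaction during a flight.* We use the one-dimensional Strichartz estimate

$$
\|e^{-itp^2/2}f\|_{L^4_tL^\infty_z}\le C\|f\|_2 ,
$$

which also holds for Hilbert-space-valued $f$ [14]. Norms of this type were used for the bosonic Hartree-Fock-Bogoliubov equations in Ref. [15]. Let $(\mathcal T\alpha)(t,z)$ be the diagonal $z'=z$ of the freely evolved kernel $\alpha(z,z')$. The estimate in the coordinate $z-z'$ gives $\|\mathcal T\alpha\|_{L^4_tL^2_z}\le C\|\alpha\|$.

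The interaction terms in Eq. (6) are $\Delta(z)\delta(z-z')$ and products such as $\Delta(z)\alpha_s^*(z,z')$. The first is controlled by the adjoint of $\mathcal T$. Each product lies in $L^1$ in one coordinate and $L^2$ in the other, with norm at most $C\|\Delta\|_2\|X\|$. It is controlled by the dual Strichartz estimate. Since $4/3<4$, the Christ-Kiselev lemma [14] extends these bounds to the retarded integrals.

On an interval $[0,T]$, the Duhamel term $X^{\rm int}$ therefore satisfies

$$
\sup_t\|X^{\rm int}\|+\sum_s\|\alpha_s^{\rm int}(t,z,z)\|_{L^4_tL^2_z}
\le C\big(1+\sup_t\|X\|\big)\|\Delta\|_{L^{4/3}_tL^2_z}.
$$

By Hölder's inequality,

$$
\|\Delta\|_{L^{4/3}_tL^2_z}\le gT^{1/2}\|A(t,z,z)\|_{L^4_tL^2_z}.
$$

Picard iteration is thus a contraction when $gT^{1/2}$ is small. The solution depends continuously on its initial value and obeys

$$
\sup_t\|X^{\rm int}\|\le CgT^{1/2}\sum_s\|\mathcal T\alpha_s(0)\|_{L^4([0,T];L^2)}\le C'gT^{1/2}.
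\tag{9}
$$

It differs from the first Picard iterate by $O(g^2T)$. The constants depend on $N$ and the $w_s$, but not on the $\varepsilon_s$, which only contribute phases.

The same bounds hold uniformly if the contact interaction is smeared over small $z-z'$, so the smeared solutions converge to this one. Those solutions are unitary conjugations that conserve $N$. Purity and $N$ are therefore conserved in the limit, and the solution is global.

Call a transformation of the pure singlets *attainable* if pulse sequences approximate it arbitrarily well on each given state. Call it *fast* if their durations can also be made arbitrarily short. Pulse sequences are continuous maps, so both classes are closed under composition and pointwise limits.

*(ii) Every one-body unitary is fast.* We follow Beauchard and Pozzoli [9] in using dilations to shorten time. A lens, a flight of duration $\tau$ and a second lens realize any unimodular matrix on $(z,p)$ whose upper right entry is $\tau$. Keep the matrix triangular with fixed diagonal and let $\tau\to0$. The interaction drops out by Eq. (9), so all dilations

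$$
(U_\lambda f)(z)=\sqrt\lambda\,f(\lambda z)
$$

are fast. Conjugating a flight of duration $\sigma/\lambda^2$ by $U_\lambda$ and letting $\lambda\to\infty$ shows that $e^{-i\sigma p^2/2}$ is fast for all $\sigma>0$. Adding two lenses gives the Fourier transform, and its third power gives the inverse.

Dilating the edge gives $e^{-iaW(\lambda z)}$. The limit $\lambda\to\infty$ yields $e^{-ia\theta(z)}$. The limit $\lambda\to0$ with $a\propto1/\lambda$ yields all linear phases, and hence, by Fourier transform, all translations. Products of translated steps and their limits give every $e^{-i\phi(z)}$, and therefore every $e^{-i\phi(p)}$.

By the Trotter formulas, the bounded Hermitian $Y$ for which $e^{itY}$ is fast for all real $t$ form a Lie algebra. Divide the axis into cells of width $r$. This algebra contains the indicator function of each cell, and the operator $2\cos rp$, which hops by one cell. A double commutator with two adjacent indicators isolates the hopping between those cells. We thus obtain any unitary on the functions that are constant on each of finitely many consecutive cells. Such functions are dense as $r\to0$, so every unitary on $L^2(\mathbb R)$ is a strong limit of fast ones, and is fast.

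*(iii) A pairing flow on finitely many orbitals is fast.* Conjugation by $U_\lambda$ turns a flight of duration $\lambda^{-2}$ into a flight of unit duration with coupling $g/\lambda$ and transverse energies $\varepsilon_s/\lambda^2$. Undo its linear axial part by step (ii). By step (i), the net result is

$$
X\mapsto X+\lambda^{-1}\xi_{Q_*}(X)+O(\lambda^{-2}),\qquad Q_*=-g\,\mathcal T^\dagger\mathcal T .
\tag{10}
$$

Here $\mathcal T$ is regarded as a bounded map into $L^2([0,1]\times\mathbb R)$, and $\xi_Q$ is the vector field (6) with $H=0$ and $\kappa=0$.

For bounded $Q$, this field is Lipschitz on bounded sets. Repeating (10) $\lfloor\sigma\lambda\rfloor$ times is therefore an Euler scheme that converges to the flow of $\xi_{Q_*}$ at time $\sigma$. The flights last at most $\sigma/\lambda$ in total, so this flow is fast.

Let $\mathcal C$ be the set of bounded Hermitian $Q$ whose forward flows are fast. It is a convex cone by the Trotter formula, and it is invariant under one-body unitaries by step (ii). It is closed under bounded strong limits by Gronwall's inequality. Convex sets of operators have equal weak and strong closures, so $\mathcal C$ is also closed under bounded weak limits.

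Choose a real orthonormal basis $f_1,f_2,\dots$, and let $\Pi$ project on the first $L$ functions. Let $V_n$ be a unitary that fixes $f_1,\dots,f_L$ and sends $f_{L+1},\dots,f_{L+n}$ to functions with momenta $|p|\le1/n$. Under free evolution, such functions stay bounded by $(\pi n)^{-1/2}$. Consequently

$$
\mathcal T(V_nDV_n^\top)\to\mathcal T(\Pi D\Pi)
$$

for symmetrized products $D$ of basis functions, and by density for all $D$. The conjugates of $Q_*$ by $V_n$ thus converge weakly to the operator

$$
Q_LD=\Pi\,[Q_*(\Pi D\Pi)]\,\Pi ,
$$

and $Q_L\in\mathcal C$.

Take $f_1$ with compact support and $f_2$ a distant translate of it. For any $\hat Y$, the expectation value in the normalized symmetrized product of $f_1$ and $f_2$ is the mean of those in $f_1f_1$ and $f_2f_2$. For $Q_L$, the last two equal a fixed negative number, while the first tends to zero with the separation. So, for a large enough separation, $Q_L$ restricted to the $L$ orbitals is not of the form $\hat Y$.

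*(iv) The flow of $E_\perp$ is attainable.* Conjugate a short flight of duration $t$ by $U_\lambda$, now with $\lambda\to0$. The rescaled duration is $T=\lambda^2t$ and the coupling is $g/\lambda$, so the prefactor in Eq. (9) is unchanged. The norm over $[0,T]$ in that equation tends to zero for each state, and the linear axial evolution tends to the identity. What remains is $\alpha_s\to e^{-2i\varepsilon_st}\alpha_s$. Longer times follow by composition. For $S=1$ this flow is a global phase and is not needed.

*(v) Reaching the target.* Call $\Pi X\Pi$ the *head* of $X$. Under the flows of $(A,Q_LA)$, of $E_\perp$, and of $\langle H\rangle$ with $H=\Pi H\Pi$, the head obeys the closed equations (6). In general it is a mixed state, which the lemma allows.

Let $X^0$ be the initial state and $X^{\rm f}$ the target. By the Bloch-Messiah decomposition [16], pure singlets supported on the first $L$ orbitals, with $L$ arbitrary, are dense among pure singlets. The group $Sp(L)^S$ acts transitively on those with a given $L$, and isometrically on all states. Hence there are $b_L\in Sp(L)^S$ such that $X^L=b_LX^0$ tends to $X^{\rm f}$ as $L\to\infty$.

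Since $X^{\rm f}$ is paired, a fixed one-parameter group of Bogoliubov transformations on finitely many orbitals changes its atom number at first order. By the intermediate value theorem, a correction of $b_L$ within this group, vanishing as $L\to\infty$, makes the atom number of $X^L$ exactly $N$ for large $L$.

The heads of $X^0$ and $X^L$ lie on the same orbit. They hold equal numbers of atoms, because $b_L$ does not change the population of the other orbitals. For large $L$ they are paired and less than half filled. The lemma therefore provides a finite composition of our flows that carries $X^0$ to a state $X'$ with the same head as $X^L$.

Finally, $\|X'\|^2=\|X^L\|^2=N$, so the remaining blocks of $X'$ and $X^L$ have equal norms. Thus

$$
\|X'-X^L\|\le2\,\|X^L-\Pi X^L\Pi\|\longrightarrow0 ,
$$

and $X'\to X^{\rm f}$. The composition is attainable, and for $S=1$ it is fast. This proves Theorem 2.

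These results are consistent with the parity argument of Ref. [6], which concerns a single pulse. They show that the failure of two-species imprinting is a consequence of using it only once. Species selectivity, on the other hand, brings the permanent error (5).

The theorems establish that suitable sequences exist. They do not supply the switching times or bound the number of pulses, and the construction behind Theorem 2 uses increasingly strong pulses as $\eta\to0$. Convergence in the continuum is in fidelity, not in energy. All statements concern mean-field dynamics with a transverse cut-off. They do not address the snake instability after preparation, whose suppression still calls for tight transverse confinement.

In summary, one imprint on one species gives the symmetry of the dark soliton, but its fidelity can never exceed $e^{-B}$. Repeated imprints on both species give the soliton itself. On a grid, one beam of arbitrary intensity and edge width prepares it exactly. In the axial continuum, an edge and a lens prepare it with any desired fidelity, and in one dimension they do so in arbitrarily short time.

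---

[1] S. Burger *et al.*, Phys. Rev. Lett. **83**, 5198 (1999); J. Denschlag *et al.*, Science **287**, 97 (2000).

[2] J. Dziarmaga and K. Sacha, arXiv:cond-mat/0407585.

[3] M. Antezza, F. Dalfovo, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **76**, 043610 (2007).

[4] T. Yefsah *et al.*, Nature **499**, 426 (2013); M. J. H. Ku *et al.*, Phys. Rev. Lett. **113**, 065301 (2014); Phys. Rev. Lett. **116**, 045304 (2016).

[5] A. Bulgac *et al.*, Phys. Rev. Lett. **112**, 025301 (2014); P. Scherpelz *et al.*, Phys. Rev. Lett. **113**, 125301 (2014).

[6] K. Sacha and D. Delande, Phys. Rev. A **90**, 021604(R) (2014), arXiv:1406.6819.

[7] A. Syrwid, D. Delande, and K. Sacha, arXiv:1805.12103; A. Syrwid, arXiv:2009.12554.

[8] S. G. Schirmer, I. C. H. Pullen, and P. J. Pemberton-Ross, arXiv:0801.0721; H.-Y. Hu *et al.*, arXiv:2508.19075. Propagating control along a chain by commutators, as in our proof of Theorem 1, is a technique of these works.

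[9] K. Beauchard and E. Pozzoli, *Examples of small-time controllable Schrödinger equations*, arXiv:2407.05698.

[10] V. Nersesyan, arXiv:2611.29575.

[11] *Non-equilibrium local pair potential enhancement*, arXiv:1109.3815.

[12] M. F. Atiyah, Bull. London Math. Soc. **14**, 1 (1982).

[13] A. A. Agrachev and Yu. L. Sachkov, *Control Theory from the Geometric Viewpoint* (Springer, 2004), Chap. 8.

[14] T. Tao, *Nonlinear Dispersive Equations* (AMS, 2006), Sec. 2.3; M. Christ and A. Kiselev, J. Funct. Anal. **179**, 409 (2001). The lemma states that an integral operator bounded from $L^p_t$ to $L^q_t$ with $p<q$, acting on Banach-space-valued functions, remains bounded when its kernel is restricted to $t'<t$.

[15] J. J. Chong, arXiv:1704.00955.

[16] C. Bloch and A. Messiah, Nucl. Phys. **39**, 95 (1962). For a pure singlet, $\gamma=\sum_jn_j|\psi_j\rangle\langle\psi_j|$ and $\alpha=\sum_j\sqrt{n_j(1-n_j)}\,\psi_j\psi_j^\top$ with orthonormal $\psi_j$.
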